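\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,float}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\arraystretch}{1.35}

\begin{document}

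\title[Cells and Whittaker polynomials from Solomon's formula]
{Two-sided cells and splitting Whittaker polynomials from Solomon's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Qiu determined the two-sided cells that meet certain descent classes of classical Weyl groups, and deduced that certain Whittaker polynomials of covering groups split over $\Q$. We give simpler proofs of both theorems, starting from Solomon's alternating formula for the representation carried by a descent class. The cells are obtained from one cancellation in this formula and Pieri's rule. The splitting needs no information about cells: all roots but at most one are roots of every term of the sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an irreducible root system with Weyl group $W$ and base
$$\Delta=\{\alpha_1,\dots,\alpha_r\},$$
numbered as by Bourbaki. For $S\subseteq\Delta$, the elements of $W$ with left descent set $S$ form the descent class $\CC_S$. It is a union of right Kazhdan--Lusztig cells, and so it carries a representation $\sigma_S$ of $W$. This is the representation introduced by Solomon \cite{Sol68}, namely
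\begin{equation}\label{E:Sol}
\sigma_S=\sum_{S\subseteq Z\subseteq\Delta}(-1)^{|Z-S|}\,\Ind_{W(Z)}^W\varepsilon,
\qquad \sigma_{S^*}=\varepsilon\otimes\sigma_S;
\end{equation}
see \cite[Theorem 6.3.8, Proposition 6.3.5]{BB05}. Here $W(Z)$ is the standard parabolic subgroup attached to $Z$, $\varepsilon$ is the sign character, and $S^*:=\Delta-S$.

The same representation arises for covering groups. Let $G$ be the split simply-connected $p$-adic group of type $\Delta$. The exceptional principal series of its $n$-fold cover has one constituent $\pi_S$ for each $S\subseteq\Delta$. By work of Gao--Gurevich--Karasiewicz \cite{GGK} and Sommers \cite{Som97}, for suitable $n$ the Whittaker dimension of $\pi_S$ is the value at $n$ of a polynomial $\PP_{G,S}(X)\in\Q[X]$ determined by $\sigma_S$. Gao and Qiu \cite{GQ} considered two questions:
\begin{itemize}
\item (Q1) Which two-sided cells meet $\CC_S$?
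\item (Q2) When does $\PP_{G,S}(X)$ split over $\Q$?
\end{itemize}
The purpose of this paper is to derive their answers directly from \eqref{E:Sol}.

\subsection{Main result}
Put $S_j:=\{\alpha_1,\dots,\alpha_j\}$ for $0\le j\le r$. We reprove the following two statements, which are \cite[Theorems 1.1 and 1.2]{GQ}. The first is proved in the detailed form of \cite[Theorem 2.5]{GQ}, with the two small corrections noted in Remark \ref{R:corr}.

\begin{thm}[Theorem \ref{T:cells}]\label{T:1}
In types $A_r$, $B_r$, $D_r$ and for $1\le j\le r-1$, the two-sided cells meeting $\CC_{S_j^*}$ and those meeting $\CC_{S_j}$ are listed in Tables \ref{Tab:1} and \ref{Tab:2}, with their $\bfa$-values and special nilpotent orbits.
\end{thm}

\begin{thm}[Theorem \ref{T:split}]\label{T:2}
If $S$ or $S^*$ belongs to the list \eqref{E:list}, then $\PP_{G,S}(X)$ splits over $\Q$.
\end{thm}

The only earlier proofs that we know are those of \cite{GQ}. There the number of cells is bounded from above by comparing the order on cells with the closure order on orbits \cite{Gec12}. It is bounded from below by locating explicit elements, with the help of star operations and the insertion algorithms of \cite{BMW,BXX23}. In types $A$, $B$, $C$, Theorem \ref{T:2} is then deduced from the results on cells and the formulas of Gyoja--Nishiyama--Shimura \cite{GNS99}. Types $D$ and $G_2$ are handled by other means.

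Here the two theorems are proved independently. For Theorem \ref{T:1}, we note that $\sigma_{S_j^*}+\sigma_{S_{j-1}^*}$ is induced from a linear character. Pieri's rule then decomposes $\sigma_{S_j^*}$, and the cells, $\bfa$-values and orbits are read off from the standard symbols. No bounds have to be matched and no element has to be located; the representatives of \cite{GQ} are checked afterwards. For Theorem \ref{T:2}, we note that an exponent shared by all $W(Z)$ with $Z\supseteq S$ is a root of $\PP_{G,S}$. Applied to $S$ and $S^*$, this gives at least $r-1$ of the $r$ roots in every listed case. It also shows that the converse of Theorem \ref{T:2}, expected in \cite{GQ}, is false; see \S\ref{SS:conv}.

Several ingredients have earlier sources. That a decomposition of $\sigma_S$ would answer (Q1) is pointed out in \cite[\S 2.2]{GQ}. Lemma \ref{L:rec} is a form of the product rule for ribbon Schur functions. In types $A$ and $B$, Proposition \ref{P:dec} is a special case of the decompositions of Solomon \cite{Sol68} and Stanley \cite[\S\S 4, 6]{Sta82}, although we prove it directly. The elements $x_k$ of Table \ref{Tab:1}, and the use of a commuting reflection to compare their $\bfa$-values, come from \cite{GQ}. Finally, \cite[Proposition 4.4, Remark 4.5]{GQ} already compute $\PP_{G,S_1}$ in types $B$, $C$, $D$ from \eqref{E:Sol} and the exponents. What we add is that the sum never has to be evaluated.

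We write $[a,b]$ for the set of integers from $a$ to $b$, $l$ for the length function, $s_i$ for the reflection in $\alpha_i$, and $w_Z$ for the longest element of $W(Z)$.

\section{Two-sided cells meeting $\CC_{S_j^*}$ and $\CC_{S_j}$}

\subsection{Cells, families and symbols}\label{SS:facts}
Besides \eqref{E:Sol}, we use the following standard facts.

\smallskip
(F1) \emph{Families} (\cite[Chapters 4, 5]{Lus84}, \cite[Chapter 20]{Lus03}). The irreducible constituents of the right cells in a two-sided cell $\cc$ form its family, and the families partition $\Irr(W)$. Hence $\cc$ meets $\CC_S$ exactly when its family contains a constituent of $\sigma_S$. Each family has one special member. The value of Lusztig's function $\bfa$ on $\cc$ is the lowest degree in which this member occurs in the symmetric algebra of the reflection representation, and the orbit of $\cc$ is its Springer correspondent. The set $\cc w_\Delta$ is a two-sided cell, whose family is that of $\cc$ tensored with $\varepsilon$.

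\smallskip
(F2) \emph{Symbols} (\cite[Chapter 4]{Lus84}, \cite[\S\S 11.4, 13.2]{Car85}). For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ put $\nu(\lambda)=\sum(i-1)\lambda_i$. In type $A$, each irreducible representation $\lambda$ is a family, with $\bfa$-value $\nu(\lambda)$ and orbit $\OO_\lambda$, and $\varepsilon\otimes\lambda=\lambda^t$.

In type $B_r$, the irreducible representations are the bipartitions $(\xi;\eta)$ of $r$, with $\one=(r;\emptyset)$ and $\varepsilon\otimes(\xi;\eta)=(\eta^t;\xi^t)$. On $W(D_r)$, both $(\xi;\eta)$ and $(\eta;\xi)$ restrict to a representation $\{\xi;\eta\}$. It is irreducible unless $\xi=\eta$, in which case it splits into two halves, each forming a family by itself.

To form the symbol, pad $\xi,\eta$ with zeros to lengths $N+1,N$ in type $B$, or $N,N$ in type $D$. List each in increasing order and add $0,1,2,\dots$, obtaining a top row $(u_i)$ and a bottom row $(u_i')$. Apart from the halves, two representations lie in the same family exactly when their symbols for a common $N$ have the same multiset of entries. A representation is special when $u_1\le u_1'\le u_2\le u_2'\le\cdots$, possibly after exchanging the rows in type $D$. Its $\bfa$-value is then
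\begin{equation}\label{E:a}
2\nu(\xi)+2\nu(\eta)+
\begin{cases}|\eta|&\text{in type }B,\\ \min(|\xi|,|\eta|)&\text{in type }D.\end{cases}
\end{equation}

\smallskip
(F3) \emph{Orbits} (\cite[\S 13.3]{Car85}, \cite[Chapters 5--7]{CM93}). In types $B_r$ and $D_r$, nilpotent orbits are given by partitions of $2r+1$ and $2r$ whose even parts have even multiplicity. A partition with only even parts gives two incomparable orbits; otherwise the closure order is the dominance order. To find the Springer representation of an orbit, list its parts in increasing order and add $0,1,2,\dots$. The resulting odd numbers are the $2u_i+1$, and the even numbers are the $2u_i'$.

The cell of $w_Z$ has as its orbit the Richardson orbit $\Ric(Z)$ of the parabolic subalgebra with Levi type $Z$ (\cite[Chapter 5]{Lus84}, \cite{LS79}). In type $D_r$ with $r$ even, we label the two orbits with partition $(r,r)$ by
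$$\OO^I_{(r,r)}=\Ric(\alpha_1,\alpha_3,\dots,\alpha_{r-3},\alpha_{r-1}),\qquad
\OO^{II}_{(r,r)}=\Ric(\alpha_1,\alpha_3,\dots,\alpha_{r-3},\alpha_r).$$

\smallskip
(F4) \emph{The $\bfa$-function} (\cite[Chapters 13--15]{Lus03}). If $x=zyz'$ with $l(x)=l(z)+l(y)+l(z')$, then $\bfa(x)\ge\bfa(y)$, with equality only if $x$ and $y$ lie in the same two-sided cell. The $\bfa$-function of $W(Z)$ is the restriction of that of $W$. It is additive on direct products and invariant under diagram automorphisms, and $\bfa(w_Z)=l(w_Z)$.

\subsection{Statement of the result}
Let $\Delta$ be of type $A_r$, $B_r$ or $D_r$, where $D_3$ is allowed. Let $1\le j\le r-1$ and put
$$m:=r-j.$$
We distinguish four cases: $A$ and $B$ according to the type, $D$ for type $D_r$ with $j\le r-2$, and $D'$ for type $D_r$ with $j=r-1$. In types $B_r$ and $D_r$ respectively, put
$$\mathsf b_{i,q}=(s_is_{i+1}\cdots s_r)(s_{r-1}s_{r-2}\cdots s_q),\qquad
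\mathsf d_{i,q}=(s_is_{i+1}\cdots s_r)(s_{r-2}s_{r-3}\cdots s_q).$$
Let $\tau$ be the diagram automorphism of $W(D_r)$ exchanging $s_{r-1}$ and $s_r$. Set $x_k:=w_{S_j^*}$ for the first value of $k$ in Table \ref{Tab:1}, and define the later $x_k$ by the last column.

\begin{thm}\label{T:cells}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] The two-sided cells $\cc_k$ meeting $\CC_{S_j^*}$ are indexed by the integers $k$ of Table \ref{Tab:1}, and have the $\bfa$-values and orbits shown there. In particular, $\bfa$ separates them. The cells meeting $\CC_{S_j}$ are the $\cc_kw_\Delta$, described in Table \ref{Tab:2}.
\item[(ii)] The first $\cc_k$ contains $w_{S_j^*}$ and the last contains $w_{S_j}w_\Delta$. The orbits of the $\cc_k$ form the whole closure interval between the orbits of these two cells.
\item[(iii)] One has $x_k\in\CC_{S_j^*}\cap\cc_k$ for every $k$.
\item[(iv)] In case $D'$ with $r$ even, the orbit of $\cc_{r/2}$ is $\OO^I_{(r,r)}$ if $4\mid r$, and $\OO^{II}_{(r,r)}$ otherwise. The orbit of $\cc_{r/2}w_\Delta$ is $\Ric(S_{r-1})$.
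\end{enumerate}
\end{thm}

\begin{table}[H]
\caption{The cells $\cc_k$ meeting $\CC_{S_j^*}$. When $2k=j+1$, the first two parts of the partition are to be replaced by $j+1,j+1$.}\label{Tab:1}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
 & range of $k$ & $\bfa$-value & orbit & $x_k$\\
\hline\hline
$A$ & $k=0$ & $m(m+1)/2$ & $(j+1,1^m)$ & \\ \hline
$B$ & $0\le k\le\lfloor\frac j2\rfloor$ & $m^2+k$ & $(2j+1-2k,2k+1,1^{2m-1})$ & $\mathsf b_{j+1,j+1-2k}\,x_{k-1}$\\ \hline
$D$ & $0\le k\le\lfloor\frac{j+1}2\rfloor$ & $m(m-1)+k$ & $(2j+1-2k,2k+1,1^{2m-2})$ & $\mathsf d_{j+1,j+2-2k}\,x_{k-1}$\\ \hline
$D'$ & $1\le k\le\lfloor\frac r2\rfloor$ & $k$ & $(2r-1-2k,2k+1)$ & $\mathsf d_{r,r+1-2k}\,\tau(x_{k-1})$\\ \hline
\end{tabular}
\end{table}

\begin{table}[H]
\caption{The cells $\cc_kw_\Delta$ meeting $\CC_{S_j}$}\label{Tab:2}
\small
\begin{tabular}{|c|c|c|}
\hline
 & $\bfa$-value & orbit\\
\hline\hline
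$A$ & $j(j+1)/2$ & $(m+1,1^j)$\\ \hline
$B$ & $k(k+1)+(j-k)^2$ & $(2m+1,2^{2k},1^{2j-4k})$\\ \hline
$D$, $k=0$ & $j(j+1)$ & $(2m-1,1^{2j+1})$\\ \hline
$D$, $k\ge1$ & $k^2+(j-k)(j-k+1)$ & $(2m-1,3,2^{2k-2},1^{2j+2-4k})$\\ \hline
$D'$ & $k^2+(j-k)(j-k+1)$ & $(2^{2k},1^{2r-4k})$\\ \hline
\end{tabular}
\end{table}

\subsection{The representation $\sigma_{S_j^*}$}
Write $\theta_j:=\sigma_{S_j^*}$, so that $\theta_0=\varepsilon$ and $\theta_r=\one$.

\begin{lm}\label{L:rec}
Let $1\le j\le r$, with $j\ne r-1$ in type $D_r$. Then
\begin{equation}\label{E:rec}
\theta_j+\theta_{j-1}=\Ind_{\Sym_j\times W(S_j^*)}^W(\one\boxtimes\varepsilon),
\qquad\text{where }\Sym_j=W(S_{j-1}).
\end{equation}
\end{lm}

\begin{proof}
Add the formulas \eqref{E:Sol} for $S_j^*$ and $S_{j-1}^*=S_j^*\cup\{\alpha_j\}$. The terms with $\alpha_j\in Z$ cancel. The others have $Z=Z'\cup S_j^*$ with $Z'\subseteq S_{j-1}$, and $W(Z)=W(Z')\times W(S_j^*)$ because $S_{j-1}$ is orthogonal to $S_j^*$. Finally, $\sum_{Z'}(-1)^{|Z'|}\Ind_{W(Z')}^{\Sym_j}\varepsilon=\one$, by \eqref{E:Sol} for the group $\Sym_j$ and the empty set.
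\end{proof}

\begin{prop}\label{P:dec}
In the four cases, with $a,b\ge0$, one has
$$\theta_j=\begin{cases}
(j+1,1^m)&\text{in case }A,\\
\sum_{a+b=j}\big(a;(b+1,1^{m-1})\big)&\text{in case }B,\\
\sum_{a+b=j}\big\{a;(b+1,1^{m-1})\big\}&\text{in case }D,\\
\sum_{1\le k\le r/2}\{k;r-k\}&\text{in case }D',
\end{cases}$$
where the term $k=r/2$ in the last line stands for just one of its two halves.
\end{prop}

\begin{proof}
The first three formulas give $\varepsilon$ at $j=0$, so it is enough to see that they satisfy \eqref{E:rec}. In case $A$, Pieri's rule gives $(j+1,1^m)+(j,1^{m+1})$ for the right side of \eqref{E:rec}, as required.

In case $B$, induce in stages through $W(B_j)\times W(B_m)$. Splitting the functions on the cube $\{\pm1\}^j$ by the degree of squarefree monomials gives
\begin{equation}\label{E:cube}
\Ind_{\Sym_j}^{W(B_j)}\one=\sum_{a+b=j}(a;b).
\end{equation}
Induction from $W(B_j)\times W(B_m)$ multiplies bipartitions componentwise as Schur functions \cite[\S 6.1]{GP00}, and $\varepsilon=(\emptyset;1^m)$. By Pieri's rule, the right side of \eqref{E:rec} is therefore
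$$\sum_{a+b=j}\big(a;(b+1,1^{m-1})\big)+\sum_{a+b=j,\ b\ge1}\big(a;(b,1^m)\big).$$
These two sums are the stated expressions for $\theta_j$ and $\theta_{j-1}$.

In case $D$, the group $\Sym_j\times W(B_m)$ is not contained in the index two subgroup $W(D_r)$, and meets it in $\Sym_j\times W(D_m)$. By Mackey's formula, the right side of \eqref{E:rec} for $B_r$ restricts to that for $D_r$. Hence the same is true of $\theta_j$.

In case $D'$, use \eqref{E:rec} with $j=r$, which reads $\one+\theta_{r-1}=\Ind_{\Sym_r}^W\one$. By \eqref{E:cube}, this representation induces to $\sum_{a+b=r}(a;b)$ on $W(B_r)$. The formula follows, since $\{\xi;\eta\}$ induces to $(\xi;\eta)+(\eta;\xi)$ and each half of $\{\xi;\xi\}$ induces to $(\xi;\xi)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:cells} (i) and (ii)}
By (F1), part (i) amounts to sorting the constituents of $\theta_j$ into families. Case $A$ is immediate. In cases $B$ and $D$, the constituent indexed by $(a,b)$ has the symbol
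\begin{equation}\label{E:symb}
\begin{pmatrix}0,\dots,m-1,\ m+a\\ 1,\dots,m-1,\ m+b\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0,\dots,m-2,\ m-1+a\\ 1,\dots,m-1,\ m+b\end{pmatrix}
\end{equation}
respectively. The second symbol also covers case $D'$, where $m=1$ and $(a,b)=(k,j-k)$.

Only the last entry of each row varies. So the families correspond to the unordered pairs $\{a,b\}$ in type $B$, and $\{a,b+1\}$ in type $D$. Let $k$ be the smaller member of the pair. Then $k$ runs over the range in Table \ref{Tab:1}, and the special member $E_k$ of the family is the one with $(a,b)=(k,j-k)$. Formula \eqref{E:a} gives its $\bfa$-value as $m^2+k$ in type $B$ and $m(m-1)+k$ in type $D$. The recipe (F3) turns the partitions of Table \ref{Tab:1} into the sets
$$[1,2m-1]\cup\{2(m+k),\ 2(m+j-k)+1\}\quad\text{in type }B,$$
$$[1,2m-2]\cup\{2(m-1+k)+1,\ 2(m+j-k)\}\quad\text{in type }D,$$
also when $2k=j+1$. These give the symbol of $E_k$, which proves the assertions on $\cc_k$.

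Since $\CC_{S_j}=\CC_{S_j^*}w_\Delta$, the cells meeting $\CC_{S_j}$ are the $\cc_kw_\Delta$. The family of $\cc_kw_\Delta$ contains $\varepsilon\otimes E_k$, which is $\big((m,1^k);1^{j-k}\big)$ in type $B$ and $\big\{1^k;(m,1^{j-k})\big\}$ in type $D$. With $N=j-k$ and $N=j+1-k$ respectively, the symbols are
$$\begin{pmatrix}[0,N]-\{N-k\},\ N+m\\ {[1,N]}\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}[0,N]-\{N-k\}\\ {[1,N-1]},\ N-1+m\end{pmatrix}.$$
Both are special, and \eqref{E:a} and (F3) give Table \ref{Tab:2}. This proves (i).

For (ii), every $x\in\CC_{S_j^*}$ lies above $w_{S_j^*}$ in the right weak order. Likewise $xw_\Delta$ lies above $w_{S_j}$, so $x$ lies below $w_{S_j}w_\Delta$. By (F4), these two elements of $\CC_{S_j^*}$ have the least and the greatest $\bfa$-value, so they lie in the first and last cells. In types $B$ and $D$, the partitions of Table \ref{Tab:1} form a chain in the dominance order, and their partial sums agree from the second one on. A partition between the two ends thus differs from them only in its first two parts, whose sum is $2j+2$. If it belongs to an orbit, these parts are both odd or are equal, so it occurs in the chain. \qed

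\begin{eg}
For $B_6$ and $j=4$, one has
$$\theta_4=(4;1^2)+(3;21)+(2;31)+(1;41)+(\emptyset;51).$$
Terms placed symmetrically about the middle share a family. So there are three cells, with $\bfa$-values $4,5,6$.
\end{eg}

\subsection{Proof of Theorem \ref{T:cells} (iii) and (iv)}
The first $x_k$, and with it case $A$, is covered by (ii). In the other cases let $W$ act on $\R^r$, with $\alpha_i=e_i-e_{i+1}$ for $i<r$, and $\alpha_r=e_r$ or $e_{r-1}+e_r$. Put $\rho=(r,\dots,1)$ in type $B$ and $\rho=(r-1,\dots,0)$ in type $D$. Then $l(s_ix)>l(x)$ exactly when $\langle x\rho,\alpha_i\rangle>0$. Write $W_q:=\langle s_q,\dots,s_r\rangle$.

Assume that $x_{k-1}\in\CC_{S_j^*}$, and put $v=x_{k-1}\rho$. Let $q$ be the second subscript of the word $\mathsf b$ or $\mathsf d$ that defines $x_k$. Since $x_{k-1}\in W_{q+1}$, we have $v_q>|v_i|$ for all $i>q$. Read from right to left, the word moves $v_q$ to the right end, negates it, and moves it back to position $j+1$. Hence every letter increases the length, and
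\begin{equation}\label{E:move}
x_k\rho=(v_1,\dots,v_{q-1},\ v_{q+1},\dots,v_{j+1},\ -v_q,\ v_{j+2},\dots,v_r).
\end{equation}
(In type $D$, the letter $s_r$ also negates $v_r$. In case $D$ this does nothing, as $v_r=0$ throughout. In case $D'$ it undoes the effect of $\tau$, since $\tau(x)\rho$ is $x\rho$ with its last entry negated.)
The first $j+1$ entries of \eqref{E:move} decrease. For $i>j$, the pairing with $\alpha_i$ is either unchanged or dominated by the term $-v_q$, so it is negative. Thus $x_k\in\CC_{S_j^*}$.

By (i), there are as many indices $k$ as values of $\bfa$ on $\CC_{S_j^*}$. So (iii) follows once we show that $\bfa(x_k)>\bfa(x_{k-1})$. Put $y=x_{k-1}$, or $y=\tau(x_{k-1})$ in case $D'$. Except when $k=1$ in case $D$, the element $y$ lies in $W_{q+2}$, which commutes with $s_q$. Then (F4) gives
$$\bfa(x_k)\ge\bfa(s_qy)=1+\bfa(x_{k-1}).$$
In the excepted case, \eqref{E:move} shows that $x_1=s_jw_{S_{j-1}^*}$. This is the element $w_{S_1}w_\Delta$ of the group $W_j$, which has type $D_{m+1}$. Parts (i) and (ii) for that group give $\bfa(x_1)=m(m-1)+1>\bfa(x_0)$. This proves (iii).

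For (iv), let $x=x_{r/2}$. By \eqref{E:move},
$$x\rho=(r-2,\dots,2,0,-1,-3,\dots,1-r).$$
So for $i<r$, the signed permutation $x$ changes the sign of $e_i$ exactly when $i$ is odd. As the number of sign changes is even, it changes the sign of $e_r$ exactly when $r/2$ is odd. Therefore $x$ sends each simple root in
$$Z=\{\alpha_1,\alpha_3,\dots,\alpha_{r-3},\ e_{r-1}-(-1)^{r/2}e_r\}$$
to a negative root, and $x=zw_Z$ with lengths adding. Since $\bfa(x)=r/2=\bfa(w_Z)$, fact (F4) gives $w_Z\in\cc_{r/2}$. The orbit is thus $\Ric(Z)$, as claimed. Finally, $w_{S_{r-1}}\in\cc_{r/2}w_\Delta$ by (ii), which gives the last assertion. \qed

\begin{rmk}\label{R:corr}
Two details of \cite[Theorem 2.5]{GQ} need adjusting. First, the number of cells is said there to be non-decreasing for $j\in[0,r-1]$. By Table \ref{Tab:1} this holds with one exception, also visible in the tables of \cite{GQ}: in type $D_r$ with $r$ odd, the number drops from $(r+1)/2$ to $(r-1)/2$ at the last step.

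Second, in case $D$ with $r$ odd, the table in \cite{GQ} has the subscript $j+1-2k$, whereas the proof there uses $j+2-2k$, as we do. The printed element is undefined when $2k=j+1$. For $2k\le j$ it also lies in $\CC_{S_j^*}\cap\cc_k$. Indeed, the argument above applies with no excepted case and bounds its $\bfa$-value from below by $m(m-1)+k$. Part (i) for the group $W_{j+1-2k}$, with $2k$ in place of $j$, gives the same bound from above.
\end{rmk}

\section{The Whittaker polynomial and its integer roots}

\subsection{Definition of $\PP_{G,S}(X)$}
Now let $\Delta$ be of any type, and let $G$ be the corresponding split simply-connected group over a $p$-adic field containing the $n$-th roots of unity, with $p\nmid n$. Let $Y$ be its coroot lattice. Take the $n$-fold cover attached to the $W$-invariant quadratic form on $Y$ with value $1$ on short coroots. As in \cite{GQ}, we assume that $n$ is \emph{oasitic}: it is prime to $r+1$ in type $A_r$, odd in types $B$, $C$, $D$, prime to $30$ in type $E_8$, and prime to $6$ in the other types.

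The constituents $\pi_S$ of the exceptional unramified principal series are indexed as in \cite{Gao20}, so that $\pi_\emptyset$ is the Steinberg representation and $\pi_\Delta$ is the theta representation. By \cite[Theorem 1.4]{GGK}, the Whittaker dimension of $\pi_S$ is the inner product of $\sigma_S$ with the permutation representation of $W$ on $Y/nY$. By \cite[Proposition 3.9]{Som97}, the latter has character $n^{d(w)}$, where $d(w)=\dim(Y\otimes\R)^w$. The polynomial interpolating these dimensions is therefore
\begin{equation}\label{E:def}
\PP_{G,S}(X)=\frac1{|W|}\sum_{w\in W}\operatorname{tr}\sigma_S(w)\,X^{d(w)}\in\Q[X].
\end{equation}
It has degree $r$ and leading coefficient $|\CC_S|/|W|$.

\subsection{Common exponents}
Let $\Exp(Z)$ be the multiset of exponents of $W(Z)$; it is the union of the exponents of the connected components of $Z$. Define a set of positive integers by
$$\mathcal E(S):=\{e:\ e\in\Exp(Z)\text{ for all }Z\text{ with }S\subseteq Z\subseteq\Delta\}.$$

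\begin{lm}\label{L:roots}
The polynomial $\PP_{G,S}$ vanishes on $\mathcal E(S)$ and on $-\mathcal E(S^*)$. In particular, it splits over $\Q$ if $|\mathcal E(S)|+|\mathcal E(S^*)|\ge r-1$.
\end{lm}

\begin{proof}
Since $\varepsilon(w)=(-1)^{r-d(w)}$, the Shephard--Todd formula \cite{ST54} for $W(Z)$ can be written as
$$\sum_{w\in W(Z)}\varepsilon(w)X^{d(w)}=X^{r-|Z|}\prod_{e\in\Exp(Z)}(X-e).$$
Substituting \eqref{E:Sol} in \eqref{E:def} and using Frobenius reciprocity, we get
\begin{equation}\label{E:alt}
\PP_{G,S}(X)=\sum_{S\subseteq Z\subseteq\Delta}\frac{(-1)^{|Z-S|}}{|W(Z)|}\,X^{r-|Z|}\prod_{e\in\Exp(Z)}(X-e).
\end{equation}
Every term vanishes on $\mathcal E(S)$. The identity $\sigma_{S^*}=\varepsilon\otimes\sigma_S$ gives $\PP_{G,S}(X)=(-1)^r\PP_{G,S^*}(-X)$, whence the vanishing on $-\mathcal E(S^*)$. A rational polynomial of degree $r$ with $r-1$ distinct rational roots splits.
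\end{proof}

\section{Splitting over $\Q$}

Put $T_j:=S_j-\{\alpha_1\}$. The list of subsets in \cite{GQ} is
\begin{equation}\label{E:list}
\mathscr P(\Delta)_\flat=\begin{cases}
\{S_j:0\le j\le r\}\cup\{T_j:2\le j\le r-1\}&\text{in type }A_r,\\
\{S_j:0\le j\le\min(3,r)\}&\text{in types }B_r,\ C_r,\\
\{S_0,S_1\}&\text{in types }D_r,\ G_2,\\
\{S_0\}&\text{in types }F_4,\ E_6,\ E_7,\ E_8.
\end{cases}
\end{equation}

\begin{thm}\label{T:split}
For every $S\in\mathscr P(\Delta)_\flat$, both $\PP_{G,S}(X)$ and $\PP_{G,S^*}(X)$ split over $\Q$.
\end{thm}

\begin{proof}
For $S=\Delta$, the sum \eqref{E:alt} has a single term. So $\PP_{G,\Delta}$ splits, and hence so does $\PP_{G,\emptyset}$. The other cases follow from Lemma \ref{L:roots} and Table \ref{Tab:3}.

\begin{table}[H]
\caption{Common exponents}\label{Tab:3}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
type & $S$ & $\mathcal E(S)$ contains & $\mathcal E(S^*)$ contains & total\\
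\hline\hline
$A_r$ & $S_j$ & $[1,j]$ & $[1,r-j]$ & $r$\\ \hline
$A_r$ & $T_j$ & $[1,j-1]$ & $[1,r-j]$ & $r-1$\\ \hline
$B_r,\ C_r$ & $S_j$ & the odd numbers in $[1,j]$ & $1,3,\dots,2(r-j)-1$ & $r-\lfloor j/2\rfloor$\\ \hline
$D_r$ & $S_1$ & $1$ & $1,3,\dots,2r-5$ & $r-1$\\ \hline
$G_2$ & $S_1$ & $1$ & $1$ & $2$\\ \hline
\end{tabular}
\end{table}

To check the table, recall that the exponents are $1,\dots,t$ for $A_t$ and $1,3,\dots,2t-1$ for $B_t$ and $C_t$. Those of $D_t$ include $1,3,\dots,2t-3$, and every nontrivial Weyl group has the exponent $1$. In type $A$, a set $Z$ containing $i\ge1$ consecutive nodes has a component $A_t$ with $t\ge i$. In types $B$ and $C$, a set $Z\supseteq S_j\ne\emptyset$ has a component of type $A$, $B$ or $C$ and of rank at least $j$. A set $Z\supseteq S_j^*\ne\emptyset$ has a component $B_t$ or $C_t$ with $t\ge r-j$, where $B_1=C_1=A_1$. In type $D_r$, a set $Z\supseteq S_1^*$ has type $D_{r-1}$ or $D_r$.
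\end{proof}

\begin{rmk}\label{R:last}
The remaining root is also determined. Only $Z=\Delta$ contributes to the constant term of \eqref{E:alt}, so the product of all the roots is
$$(-1)^{|S^*|}\,|\CC_S|^{-1}\prod_{e\in\Exp(\Delta)}e.$$
For $S_1$ in type $D_r$ one has $|\CC_S|=2r-1$, and the last root is $-(r-1)(2r-3)/(2r-1)$, as in \cite[Proposition 4.4]{GQ}. For $T_2$ in type $A_3$ one has $|\CC_S|=5$ and $\PP_{G,S}=(X^2-1)(5X+6)/24$. Thus the factor $X+r-j+1$ given for $T_j$ in \cite[Proposition 4.2]{GQ} needs correction; the splitting is unaffected.
\end{rmk}

\subsection{The converse}\label{SS:conv}
In \cite[Speculation 4.6]{GQ} it is suggested that $\PP_{G,S}$ splits only when $S$ or $S^*$ lies in $\mathscr P(\Delta)_\flat$. Lemma \ref{L:roots} gives counterexamples. Take $S=\{\alpha_1\}$, so that $1\in\mathcal E(S)$.

In type $F_4$ the exponents are $1,5,7,11$, and $S^*$ has type $C_3$, with exponents $1,3,5$. Hence $\mathcal E(S^*)=\{1,5\}$. As $|\CC_S|=23$, Remark \ref{R:last} gives
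$$\PP_{G,S}(X)=\frac{(X-1)(X+1)(X+5)(23X+77)}{1152}.$$
In type $E_6$ the exponents are $1,4,5,7,8,11$, and $S^*$ has type $D_5$, with exponents $1,3,4,5,7$. Hence $\mathcal E(S^*)=\{1,4,5,7\}$, and $\PP_{G,S}$ again splits. We do not determine all $S$ for which splitting occurs.

\begin{thebibliography}{BXX23}

\bibitem[BMW]{BMW} Z. Bai, J.-J. Ma and Y. Wang, \emph{On the annihilator variety of a highest weight module for classical Lie algebras}, arXiv:2304.03475.

\bibitem[BXX23]{BXX23} Z. Bai, W. Xiao and X. Xie, \emph{Gelfand--Kirillov dimensions and associated varieties of highest weight modules}, Int. Math. Res. Not. (2023).

\bibitem[BB05]{BB05} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[Car85]{Car85} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

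\bibitem[CM93]{CM93} D. H. Collingwood and W. M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Gao20]{Gao20} F. Gao, \emph{Kazhdan--Lusztig representations and Whittaker space of some genuine representations}, Math. Ann. 376 (2020); arXiv:1903.06069.

\bibitem[GGK]{GGK} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, arXiv:2204.13053.

\bibitem[GQ]{GQ} F. Gao and Y. Qiu, \emph{Two-sided cells of Weyl groups and certain splitting Whittaker polynomials}, arXiv:2311.02350.

\bibitem[Gec12]{Gec12} M. Geck, \emph{On the Kazhdan--Lusztig order on cells and families}, Comment. Math. Helv. 87 (2012), 905--927.

\bibitem[GP00]{GP00} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

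\bibitem[GNS99]{GNS99} A. Gyoja, K. Nishiyama and H. Shimura, \emph{Invariants for representations of Weyl groups and two-sided cells}, J. Math. Soc. Japan 51 (1999), 1--34.

\bibitem[Lus84]{Lus84} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Annals of Mathematics Studies 107, Princeton University Press, 1984.

\bibitem[Lus03]{Lus03} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, American Mathematical Society, 2003.

\bibitem[LS79]{LS79} G. Lusztig and N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. (2) 19 (1979), 41--52.

\bibitem[ST54]{ST54} G. C. Shephard and J. A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. 6 (1954), 274--304.

\bibitem[Sol68]{Sol68} L. Solomon, \emph{A decomposition of the group algebra of a finite Coxeter group}, J. Algebra 9 (1968), 220--239.

\bibitem[Som97]{Som97} E. Sommers, \emph{A family of affine Weyl group representations}, Transform. Groups 2 (1997), 375--390.

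\bibitem[Sta82]{Sta82} R. P. Stanley, \emph{Some aspects of groups acting on finite posets}, J. Combin. Theory Ser. A 32 (1982), 132--161.

\end{thebibliography}

\end{document}
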